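\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\Risk}{\mathcal{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\HT}{\operatorname{HT}}
\newcommand{\CW}{\operatorname{CW}}
\newcommand{\op}{\mathrm{op}}

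\title{Limits of treatment effect estimation under anonymous network interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anonymous interference allows an outcome to depend on a unit's own treatment and on how many of its neighbors are treated. Existing guarantees on dense networks require this dependence to be smooth or weak, which excludes threshold effects. We assume only that outcomes are bounded, and characterize the sequences of fixed exposure graphs on which the average direct effect can be consistently estimated. Under Bernoulli assignment, estimation is possible if and only if no family of exposure thresholds with non-vanishing mass can remain uncrossed with non-vanishing probability. When degrees grow, this means that the normalized neighborhoods of every linear-size set of units have diverging Rademacher complexity. We give a second necessary and sufficient condition for the case where the design may be chosen. The Horvitz--Thompson estimator fails on every dense graph sequence, yet many such sequences admit consistent estimators. On quasirandom graphs of edge density $p$, the minimax rate is $n^{-1/2}$ for $p<1/2$ and $n^{-(1-p)+o(1)}$ for $p\ge 1/2$. Weighting by conditional exposure probabilities attains these rates and comes with finite-sample confidence intervals.
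\end{abstract}

\section{Introduction}\label{sec:intro}

In a design-based analysis of a network experiment, the graph and the potential outcomes are fixed and only the assignment is random. Some restriction on interference is needed before anything can be learned. One of the most widely used is anonymous interference, under which a unit responds to its own treatment and to the number of its treated neighbors \citep{Hudgens,Manski}. A basic question about this model is which networks allow a causal effect to be recovered from a single experiment.

The available answers are sufficient conditions. One kind asks that few pairs of units share a neighbor, so that outcomes are only locally dependent \citep{Aronow,Savje}. The other kind allows dense graphs, but asks that outcomes have bounded derivatives in the treated fraction \citep{LiWager,ParkWager}. The latter assumption is strong. For a unit of degree $d$, a Bernoulli experiment moves the treated fraction by only $O_p(d^{-1/2})$, so bounded derivatives make each outcome asymptotically insensitive to the assignment of others. They rule out, for instance, a unit that changes its behavior once a majority of its neighbors is treated, as in models of complex contagion \citep{Granovetter,Centola}.

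In this paper, we remove smoothness and give conditions on the graph that are both necessary and sufficient. Theorem~\ref{thm:bernoulli} treats Bernoulli assignment on arbitrary graph sequences. There is an evident obstruction: if many units have thresholds that matter for the estimand, and with constant probability none of them is crossed, then no estimator can be consistent. We prove that this is the only obstruction. The resulting criterion rewards complexity. It holds for dense Erd\H{o}s--R\'enyi graphs, where almost every pair of units shares neighbors, and it fails for every dense graph sequence of bounded VC dimension. Theorem~\ref{thm:design} gives the corresponding criterion when the experimenter also chooses the design.

Theorem~\ref{thm:rate} then finds the minimax rate on deterministic graphs with a quasirandom block structure. Although responses are arbitrary, $\sqrt n$-estimation remains possible at every edge density below one half. Above one half, the exponent falls linearly to zero. The rate is attained by a polynomial-time estimator whose confidence intervals require only a bound on the outcomes.

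\subsection{Related Work}

Our starting point is \citet{ParkWager}, who extend the graphon central limit theorem of \citet{LiWager} to deterministic graph sequences that converge in cut norm. Both papers assume three bounded derivatives, and in both the geometry of the graph enters through the asymptotic variance. Without smoothness, we find that geometry decides whether estimation is possible at all, and that the cut-norm limit does not always settle the matter. Other results for dense graphs restrict the influence of individual neighbors \citep{Lu}. Our estimand is that of \citet{Savje} and \citet{Hu}.

On fundamental limits, \citet{Basse} give impossibility results under arbitrary and neighborhood interference. \citet{Kandiros} bound the minimax risk of contrasts between two exposures under arbitrary neighborhood interference. The closest work to ours is \citet{Karwa}, who treat general exposure mappings. They derive lower bounds from the probability that a set of potential outcomes is jointly missing, and find matching rates in several examples, some with count exposures. Our Lemma~\ref{lem:blind} is an instance of their two-point argument. What is new is the converse: under anonymous interference and Bernoulli assignment, a consistent estimator exists on every graph sequence for which this argument gives a vanishing bound.

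Several of our tools have classical sources. Coupling a random index with the process it indexes goes back to Fernique; see \citet{Talagrand}. Conditional inclusion probabilities are used in survey sampling by \citet{Tille}, and conditional Horvitz--Thompson estimators also appear in \citet{Karwa}. Our variance inequality uses the diagonalization of bivariate laws by orthogonal polynomials \citep{Lancaster}. It is an analogue, for stratified complete randomization, of nonlinear correlation bounds for sums of independent variables \citep{Dembo,Guo}.

\section{Model and Preliminaries}

Section~\ref{sec:setting} defines the model and the minimax risks. Section~\ref{sec:ht} shows why the usual estimator is not enough.

\subsection{Problem Setting}\label{sec:setting}

Let $G$ be a known simple undirected graph on $[n]$, with neighborhoods $N_i$ and degrees $d_i=|N_i|$. For an assignment $w\in\{0,1\}^n$, put $S_i(w)=\sum_{j\in N_i}w_j$. We assume that
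$$Y_i(w)=f_i(w_i,S_i(w)),\qquad |f_i|\le 1,$$
and place no other restriction on the fixed functions $f=(f_1,\dots,f_n)$. Since degrees are known, the treated count and the treated fraction define the same model. We write $W$ for the realized assignment, $S_i=S_i(W)$ and $Y_i=Y_i(W)$.

Fix $\pi\in(0,1)$, let $\sigma^2=\pi(1-\pi)$, and let $\pi_i(\cdot)$ be the $\Bin(d_i,\pi)$ mass function. The average direct effect is
$$\overline\tau=\frac1n\sum_{i=1}^n\tau_i,\qquad \tau_i=\sum_s\pi_i(s)\{f_i(1,s)-f_i(0,s)\}.$$
Unless another design is specified, the $W_i$ are i.i.d.\ $\Ber(\pi)$. An estimator may use $G$, $W$, $Y$ and auxiliary randomness. We study
$$\Risk(G)=\inf_{\hat\tau}\sup_f\E(\hat\tau-\overline\tau)^2,\qquad \Risk^*(G)=\inf_{\text{design},\,\hat\tau}\ \sup_f\E(\hat\tau-\overline\tau)^2 .$$
In $\Risk^*$ the law of $W$ is arbitrary, while the estimand is unchanged. Along a sequence $\{G_n\}$, a uniformly consistent estimator exists exactly when the relevant risk tends to zero. Constants $c,C$ may change between lines and may depend on $\pi$, but never on $n$ or $f$.

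\subsection{Standard Weighting without Smoothness}\label{sec:ht}

Let $h(w)=w/\pi-(1-w)/(1-\pi)$ and $\bar h=\max_w|h(w)|$. The Horvitz--Thompson estimator $\hat\tau^{\HT}=n^{-1}\sum_ih(W_i)Y_i$ is bounded and unbiased. Its variance, however, need not vanish.

\begin{lemma}\label{lem:ht}
For every graph, $\sup_f\Var(\hat\tau^{\HT})\ge c\,n^{-3}\big(\sum_i\sqrt{d_i}\big)^2$.
\end{lemma}

The bound is of order $d/n$ when all degrees are of order $d$. It stays away from zero whenever the graph has $\Omega(n^2)$ edges. The reason is that exposures move together, so that one experiment sees a shifted version of the exposure distribution that defines $\overline\tau$. We next ask when this shift can be undone. Proofs of all results are in the Appendix.

\section{Blind Spots and Neighborhood Width}

We begin with the obstruction. A blind spot is a collection of exposures that matters for the estimand but may go entirely unobserved.

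\begin{lemma}\label{lem:blind}
Let $T_i\subseteq\{0,\dots,d_i\}$, let $p=n^{-1}\sum_i\sum_{s\in T_i}\pi_i(s)$, and let $E=\{S_i\notin T_i\text{ for all }i\}$. For any design and estimator,
$$\sup_f\E(\hat\tau-\overline\tau)^2\ge p^2\,\P(E),\qquad \sup_f\P(|\hat\tau-\overline\tau|\ge p)\ge\P(E)/2.$$
\end{lemma}

We will mostly need this bound for upper tails.

\begin{definition}[Blind-spot index]
Under Bernoulli assignment, let
$$\beta(G)=\max_{t\in(\R\cup\{\infty\})^n}\Big(\frac1n\sum_{i=1}^n\P(S_i\ge t_i)\Big)^2\,\P(S_i<t_i\text{ for all }i).$$
\end{definition}

For units of large degree, blind spots have a geometric description. Let $Z_i(w)=(S_i(w)-\pi d_i)/\sqrt{d_i}$ be the normalized exposure, with $Z_i=0$ if $d_i=0$.

\begin{definition}[Width]
For nonempty $A\subseteq[n]$, let $\omega(A)=\E\max_{i\in A}Z_i(W)$. The effective width of $G$ is
$$\Gamma(G)=\min_{\emptyset\ne A\subseteq[n]}\max\{n/|A|,\ \omega(A)\}.$$
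\end{definition}

Up to factors depending on $\pi$, $\omega(A)$ is the Rademacher complexity of the unit vectors $\{1_{N_i}/\sqrt{d_i}:i\in A\}$. The statement $\Gamma(G_n)\to\infty$ says that no set containing a fixed fraction of the units has bounded width, even along a subsequence.

\section{Consistency Theorems}

The geometric forms of our criteria use one mild condition, which allows arbitrarily slow growth and arbitrary degree heterogeneity.

\begin{condition}[Growing Degrees]\label{cond:deg}
For every fixed $D$, the fraction of units with $d_i\le D$ tends to zero.
\end{condition}

\begin{theorem}\label{thm:bernoulli}
For every graph $G$,
$$\beta(G)\le\Risk(G)\le C\,\Gamma(G)^{-1/10}.$$
For every sequence of graphs,
$$\Risk(G_n)\to0\quad\Longleftrightarrow\quad\beta(G_n)\to0.$$
Under Condition~\ref{cond:deg}, both statements are equivalent to $\Gamma(G_n)\to\infty$.
\end{theorem}

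The equivalence requires no convergence, sparsity or regularity of the graphs. It also shows that threshold responses already decide whether consistency is possible for all bounded responses. When the design may be chosen, the criterion is weaker.

\begin{theorem}\label{thm:design}
Under Condition~\ref{cond:deg}, $\Risk^*(G_n)\to0$ if and only if, for every $r>0$,
$$\kappa_n(r):=\max_{T\subseteq[n]}\frac1n\,\#\big\{i:|N_i\triangle T|\le r\sqrt{d_i}\big\}\to0.$$
\end{theorem}

Thus some design succeeds unless a positive fraction of units have the same neighborhood up to $O(\sqrt{d_i})$ vertices.

All upper bounds in this paper remain true if $h(W_i)$ is replaced by known, uniformly bounded weights $h_i(W_i,S_i)$, with the same proofs. They therefore cover the mean outcome under the Bernoulli policy. They also cover spillover contrasts between exposure conditions whose probabilities are bounded away from zero.

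\subsection{Proof Sketch of Theorem \ref{thm:bernoulli}}

The difficult direction is to build an estimator from a lower bound on widths. Widths only say that some unit tends to have a large exposure. An estimator needs the entire exposure distribution, at the resolution of single counts, for a representative set of units. We bridge this gap by finding a targeted experiment inside the Bernoulli experiment.

\subsubsection{Selecting Units}

Suppose that all large sets have width at least $2M$. A form of Hall's theorem then gives a pair $(I,V)$, where $I$ is a uniformly random unit, $V$ is a Bernoulli assignment, and $Z_I(V)\in[M,3M]$ with high probability. We take $K$ independent copies $(I_k,V^k)$. The assignment $V^k$ has a large effect on the exposure of $I_k$, and an effect of order one on the other selected units.

\subsubsection{A Latent Design}

Draw small independent numbers $\epsilon_k$, and treat unit $j$ with probability $\pi+\sum_k\epsilon_k(V^k_j-\pi)$. Marginally, this is exactly the Bernoulli design. Conditionally on the pairs $(I_k,V^k)$, each $\epsilon_k$ moves the exposure of $I_k$ across a window much wider than its usual range. The selected exposures are then nearly uniform and nearly pairwise independent, whatever the overlap between their neighborhoods. Inverse probability weighting in this latent design gives the following result.

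\begin{proposition}\label{prop:upper}
There are $C,M_0$, depending only on $\pi$, with the following property. Let $M\ge M_0$ and $H\subseteq[n]$, and suppose that $\omega(A)\ge2M$ for every $A\subseteq H$ with $|A|\ge n/M$. Then some estimator of $\tau_H=n^{-1}\sum_{i\in H}\tau_i$ has mean squared error at most $CM^{-1/10}$ for all $f$.
\end{proposition}

Theorem~\ref{thm:bernoulli} follows by applying this to units of large degree. For the remaining units, $\beta(G_n)\to0$ excludes common hubs, and Horvitz--Thompson weighting suffices.

\subsection{Graph Limits and Examples}

We identify a graph with its adjacency step function on $[0,1]^2$. Following \citet{Lovasz}, $G_n$ converges to a graphon $\L$ if, after relabeling, $\|G_n-\L\|_\square=\sup_{S,T}|\int_{S\times T}(G_n-\L)|\to0$.

\begin{corollary}\label{cor:examples}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $G_n$ converges to $\L$ and $\int_0^1\L(u,v)(1-\L(u,v))\,dv>0$ for almost every $u$, then $\Risk(G_n)\to0$.
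\item If $G_n$ has $\Omega(n^2)$ edges and its neighborhoods have bounded VC dimension, then $\liminf\Risk(G_n)>0$.
\item If $G_n\sim G(n,1-\delta_n)$ with $\delta_n\to0$, then almost surely $\Risk(G_n)\to0$ if and only if $\delta_n\log n\to\infty$.
\item We have $\Risk^*(G_n)\to0$ for the half graph, in which $i\ne j$ are adjacent when $i+j>n$. For the complete graph, $\liminf\Risk^*(G_n)>0$.
\end{enumerate}
\end{corollary}

Part (b) includes dense fixed-radius geometric graphs in a fixed dimension. It also includes the half graph, the main deterministic example of \citet{ParkWager}. All sequences in (c) converge to the constant graphon $1$, so sequences with the same limit can fall on opposite sides of the criterion. The following table shows that the estimator and the design each matter.

\begin{center}
\begin{tabular}{lccc}
\hline
Uniformly consistent? & Horvitz--Thompson & Best estimator & Best design\\
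\hline
$G(n,p)$, $0<p<1$ & no & yes & yes\\
Half graph & no & no & yes\\
Complete graph & no & no & no\\
\hline
\end{tabular}
\end{center}

\section{Optimal Rates and Confidence Intervals}

We return to Bernoulli assignment and consider graphs whose large-scale geometry is described by finitely many blocks.

\begin{condition}[Quasirandom Blocks]\label{cond:block}
Either $\rho_n=1$, or $\rho_n\to0$ with $n\rho_n\ge n^c$ for some $c>0$. The units are partitioned into a fixed number of blocks $B_1,\dots,B_J$, with $|B_b|/n\to\nu_b>0$, and $b(i)$ denotes the block of $i$. For a fixed symmetric matrix with entries $p_{ab}\in(0,1)$:
\begin{enumerate}[label=(\alph*)]
\item $|N_i\cap B_b|/(\rho_n|B_b|)-p_{b(i)b}\to0$ uniformly in $i$ and $b$;
\item $\|G_n-P_n\|_{\op}=O(\sqrt{n\rho_n})$, where $G_n$ is the adjacency matrix and $P_n(i,j)=\rho_np_{b(i)b(j)}$.
\end{enumerate}
\end{condition}

This is a deterministic condition. It holds for Paley graphs, and almost surely for stochastic block models \citep{Lei}. Define
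$$q_a=\Big(\lim_n\rho_n\Big)\frac{\sum_b\nu_bp_{ab}^2}{\sum_b\nu_bp_{ab}},\qquad q=\max_aq_a .$$
Here $q_a$ is the share of the variance of a unit's exposure that is explained by the treated counts in the blocks. In the dense case $q=\operatorname{ess\,sup}_u\int\L(u,v)^2dv/\int\L(u,v)dv$ for the limiting graphon. For a single dense block, $q$ is the edge density. In the sparse case, $q=0$.

Our estimator conditions on those counts. Split the units into $F$ folds using independent uniform labels, which we then regard as fixed. For a fold $\phi$, let $\Xi_\phi$ consist of $(W_j)_{j\in\phi}$ and the number of treated units in each $B_b\setminus\phi$. For $i\in\phi$, put
$$e_i(s)=\P(S_i=s\mid\Xi_\phi),\qquad \mathcal S_i=\big\{s:e_i(s)\ge(n\sqrt{d_i\vee1})^{-1}\big\}.$$
The conditionally weighted estimator is
$$\hat\tau^{\CW}=\frac1n\sum_{i=1}^n1\{S_i\in\mathcal S_i\}\,\frac{\pi_i(S_i)}{e_i(S_i)}\,h(W_i)Y_i .$$
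To form an interval, let $\mathsf B_i=\sum_{s\notin\mathcal S_i}\pi_i(s)$ and $\mathsf V_i=\sum_{s\in\mathcal S_i}\pi_i(s)^2/e_i(s)$. Let $\Lambda_\phi$ be the smallest nonnegative constant such that, for all functions $g_i$,
$$\Var\Big(\sum_{i\in\phi}g_i(S_i)\Bigm|\Xi_\phi\Big)\le\Lambda_\phi\sum_{i\in\phi}\Var(g_i(S_i)\mid\Xi_\phi).$$
The half-width is
$$\hat r_\alpha=\frac{\bar h}{n}\Bigg[\sum_i\mathsf B_i+\sqrt{\frac{F+1}{\alpha}}\Bigg(\sqrt n+\sum_\phi\Big(\Lambda_\phi\sum_{i\in\phi}\mathsf V_i\Big)^{1/2}\Bigg)\Bigg].$$
The conditional laws of $S_i$ and $(S_i,S_j)$ are convolutions of hypergeometric laws, and $\Lambda_\phi$ is an eigenvalue of a matrix of polynomial size. All of these quantities can therefore be computed in polynomial time.

Let $r_n(\alpha)$ be the infimum of all $r$ for which some estimator satisfies $\sup_f\P(|\hat\tau-\overline\tau|>r)\le\alpha$.

\begin{theorem}\label{thm:rate}
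Fix $\alpha\in(0,1/2)$.
\begin{enumerate}[label=(\alph*)]
\item For every graph, every choice of blocks and folds, and every $f$, we have $\P(|\hat\tau^{\CW}-\overline\tau|\le\hat r_\alpha)\ge1-\alpha$.
\item Assume Condition~\ref{cond:block}, and let $0<\gamma\le1/2$ with $\gamma<1-q$. If $F$ is a sufficiently large constant, then $\hat r_\alpha=O_p(n^{-\gamma})$.
\item Under Condition~\ref{cond:block},
$$r_n(\alpha)\asymp n^{-1/2}\quad\text{if }q<1/2,\qquad r_n(\alpha)=n^{-(1-q)+o(1)}\quad\text{if }q\ge1/2.$$
\end{enumerate}
\end{theorem}

The improvement is not confined to dense graphs. In the sparse case, the worst-case standard deviation of $\hat\tau^{\HT}$ is at least of order $\sqrt{\rho_n}$, whereas $\hat\tau^{\CW}$ attains $n^{-1/2}$.

\subsection{Proof Sketch of Theorem \ref{thm:rate}}

Given the block counts, a standardized exposure is approximately normal with a random mean and variance at least $1-q$. Reweighting a normal law of variance $1-q$ to the standard normal gives square-integrable weights exactly when $q<1/2$. For larger $q$, the $n$ observed exposures reach only about $\sqrt{2(1-q)\log n}$, which leaves a blind spot of mass $n^{-(1-q)+o(1)}$. It remains to show that the weighted terms behave as if they were uncorrelated. This is Lemma~\ref{lem:mixing}, which gives $\Lambda_\phi=O(1)$ by extending the spectral bound in Condition~\ref{cond:block} from linear to arbitrary functions of the exposures.

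\section{Discussion}

We have characterized the graph sequences on which anonymous interference and bounded outcomes suffice to estimate the average direct effect, both under Bernoulli assignment and under the best design. Overlap between neighborhoods is not in itself an obstacle. What matters is whether the exposures seen in one experiment cover the range of exposures that the estimand averages over.

Several questions remain. The two finite-sample bounds in Theorem~\ref{thm:bernoulli} do not match in rate, and we have not optimized the exponent $1/10$. The estimator behind that theorem uses a coupling on $\{0,1\}^n$, and we do not know whether it can be replaced by an efficient one on every graph. Finally, the intervals of Theorem~\ref{thm:rate} rest on Chebyshev's inequality and will be conservative. A central limit theorem for $\hat\tau^{\CW}$ would allow shorter ones.

\begin{thebibliography}{99}\small
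\bibitem[Aronow and Samii(2017)]{Aronow} P.~M. Aronow and C.~Samii. Estimating average causal effects under general interference, with application to a social network experiment. \emph{Ann. Appl. Stat.}, 11, 2017.
\bibitem[Basse and Airoldi(2018)]{Basse} G.~Basse and E.~M. Airoldi. Limitations of design-based causal inference and A/B testing under arbitrary and network interference. \emph{Sociol. Methodol.}, 48, 2018.
\bibitem[Centola and Macy(2007)]{Centola} D.~Centola and M.~Macy. Complex contagions and the weakness of long ties. \emph{Amer. J. Sociol.}, 113, 2007.
\bibitem[Chen et~al.(2011)]{CGS} L.~H.~Y. Chen, L.~Goldstein, and Q.-M. Shao. \emph{Normal Approximation by Stein's Method}. Springer, 2011.
\bibitem[Dembo et~al.(2001)]{Dembo} A.~Dembo, A.~Kagan, and L.~A. Shepp. Remarks on the maximum correlation coefficient. \emph{Bernoulli}, 7, 2001.
\bibitem[Granovetter(1978)]{Granovetter} M.~Granovetter. Threshold models of collective behavior. \emph{Amer. J. Sociol.}, 83, 1978.
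\bibitem[Guo and Zhang(2022)]{Guo} Z.~Guo and C.-H. Zhang. Extreme eigenvalues of nonlinear correlation matrices with applications to additive models. \emph{Stochastic Process. Appl.}, 150, 2022.
\bibitem[Hu et~al.(2022)]{Hu} Y.~Hu, S.~Li, and S.~Wager. Average direct and indirect causal effects under interference. \emph{Biometrika}, 109, 2022.
\bibitem[Hudgens and Halloran(2008)]{Hudgens} M.~G. Hudgens and M.~E. Halloran. Toward causal inference with interference. \emph{J. Amer. Statist. Assoc.}, 103, 2008.
\bibitem[Kandiros et~al.(2026)]{Kandiros} V.~Kandiros, C.~Harshaw, and F.~S\"avje. A design-based minimax theory for network experiments. arXiv:2608.04909, 2026.
\bibitem[Karwa and Airoldi(2026)]{Karwa} V.~Karwa and E.~M. Airoldi. Minimax designs and estimators for causal inference under network interference. arXiv:2611.08560, 2026.
\bibitem[Lancaster(1958)]{Lancaster} H.~O. Lancaster. The structure of bivariate distributions. \emph{Ann. Math. Statist.}, 29, 1958.
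\bibitem[Lei and Rinaldo(2015)]{Lei} J.~Lei and A.~Rinaldo. Consistency of spectral clustering in stochastic block models. \emph{Ann. Statist.}, 43, 2015.
\bibitem[Li and Wager(2022)]{LiWager} S.~Li and S.~Wager. Random graph asymptotics for treatment effect estimation under network interference. \emph{Ann. Statist.}, 50, 2022.
\bibitem[Lov\'asz and Szegedy(2006)]{Lovasz} L.~Lov\'asz and B.~Szegedy. Limits of dense graph sequences. \emph{J. Combin. Theory Ser. B}, 96, 2006.
\bibitem[Lu et~al.(2026)]{Lu} X.~Lu, H.~Li, and H.~Liu. Causal inference under uniformly bounded neighbourhood interference. Preprint, 2026.
\bibitem[Manski(2013)]{Manski} C.~F. Manski. Identification of treatment response with social interactions. \emph{Econom. J.}, 16, 2013.
\bibitem[Park and Wager(2026)]{ParkWager} B.~Park and S.~Wager. Treatment effect estimation under convergent network interference. arXiv:2603.25032, 2026.
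\bibitem[Pitman(1997)]{Pitman} J.~Pitman. Probabilistic bounds on the coefficients of polynomials with only real zeros. \emph{J. Combin. Theory Ser. A}, 77, 1997.
\bibitem[S\"avje et~al.(2021)]{Savje} F.~S\"avje, P.~M. Aronow, and M.~G. Hudgens. Average treatment effects in the presence of unknown interference. \emph{Ann. Statist.}, 49, 2021.
\bibitem[Strassen(1965)]{Strassen} V.~Strassen. The existence of probability measures with given marginals. \emph{Ann. Math. Statist.}, 36, 1965.
\bibitem[Talagrand(2021)]{Talagrand} M.~Talagrand. \emph{Upper and Lower Bounds for Stochastic Processes}. Springer, second edition, 2021.
\bibitem[Till\'e(1998)]{Tille} Y.~Till\'e. Estimation in surveys using conditional inclusion probabilities: simple random sampling. \emph{Int. Stat. Rev.}, 66, 1998.
\bibitem[Vershynin(2018)]{Vershynin} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
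\end{thebibliography}

\newpage
\appendix

\section{Technical Lemmas}

\subsection{Sums of Bernoulli Variables}

Let $X$ be a sum of independent Bernoulli variables, with mean $\mu$ and variance $v$. We use three known facts.
\begin{enumerate}[label=(F\arabic*)]
\item The law of $X$ is within total variation $C/\sqrt v$ of $N(\mu,v)$ rounded to the nearest integer \citep[Theorem 7.1]{CGS}. Hence $\max_s\P(X=s)\le C/\sqrt v$, and $X$ and $X+1$ are within total variation $C/\sqrt v$.
\item If $\mu$ is an integer, then it is a mode of $X$ (Darroch's rule; see \citealp{Pitman}).
\item Every hypergeometric law is the law of such a sum (see \citealp{Pitman}).
\end{enumerate}
By Chebyshev's inequality, a mode of $X$ has probability at least $c/\sqrt{1+v}$.

\begin{lemma}\label{lem:shift}
Let $X$ be a sum of independent $\Ber(p_j)$ variables, $j=1,\dots,m$, where $|p_j-\pi|\le\eta$ and $\eta$ is small enough in terms of $\pi$. Let $\nu$ be an integer nearest to $\sum_j(p_j-\pi)$. Then $X$ is within total variation $C\eta^{1/3}$ of $\Bin(m,\pi)+\nu$.
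\end{lemma}
\begin{proof}
If $m\le\eta^{-2/3}$, then $\nu=0$, and a coordinatewise coupling fails with probability at most $m\eta\le\eta^{1/3}$. Otherwise apply (F1) to both laws. Their means differ by at most $1/2$, and their variances are of order $m$ with ratio $1+O(\eta)$. The distance is thus at most $C(m^{-1/2}+\eta)$.
\end{proof}

\begin{lemma}\label{lem:local}
If $v$ is large enough, then for all integers $s$ with $|s-\mu|\le v^{2/3}$,
$$\P(X=s)\asymp v^{-1/2}\exp\{-(s-\mu)^2/(2v)\}.$$
\end{lemma}
\begin{proof}
Let $\psi(t)=\log\E e^{t(X-\mu)}$. Since $|\psi'''|\le\psi''$, we have $\psi''(t)=ve^{O(|t|)}$. So there is $t=(s-\mu)/v+O((s-\mu)^2/v^2)$ with $\psi'(t)=s-\mu$. Writing $\P_t$ for the tilted law,
$$\P(X=s)=e^{\psi(t)-t(s-\mu)}\,\P_t(X=s).$$
The exponent is $-(s-\mu)^2/(2v)+O(|s-\mu|^3/v^2)$, and the last term is $O(1)$. Under $\P_t$, $X$ is a Bernoulli sum with mean $s$ and variance of order $v$. By (F1) and (F2), $\P_t(X=s)\asymp v^{-1/2}$.
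\end{proof}

\subsection{Widths and Lower Bounds}

\begin{lemma}\label{lem:conc}
For nonempty $A$, we have $\Var(\max_{i\in A}Z_i(W))\le1$ and $\omega(A)\le\omega(A\cup\{j\})\le\omega(A)+1$ for every $j$.
\end{lemma}
\begin{proof}
Let $i^*$ attain the maximum. Resampling $W_u$ lowers the maximum by at most $1\{u\in N_{i^*}\}/\sqrt{d_{i^*}}$. The squares of these bounds sum to at most one, so the Efron--Stein inequality gives the first claim. For any $i\in A$, adding $j$ raises the width by at most $\E|Z_j-Z_i|\le2\sigma\le1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:blind}]
Take $f_i^\pm(1,s)=\pm1\{s\in T_i\}$ and $f_i^\pm(0,s)=0$. The two estimands are $\pm p$, and the data coincide on $E$. For every $x$, we have $(x-p)^2+(x+p)^2\ge2p^2$ and $\max\{|x-p|,|x+p|\}\ge p$. Average over the two signs.
\end{proof}

\begin{lemma}\label{lem:narrow}
For all $\varepsilon,M>0$ there are $c,D>0$ with the following property. If some set $A$ has $|A|\ge\varepsilon n$, $\omega(A)\le M$ and $\min_{i\in A}d_i\ge D$, then $\beta(G)\ge c$.
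\end{lemma}
\begin{proof}
Take $t_i=\pi d_i+(M+2)\sqrt{d_i}$ on $A$, and $t_i=\infty$ elsewhere. By Lemma~\ref{lem:conc} and Chebyshev's inequality, no threshold is reached with probability at least $3/4$. By the central limit theorem, $\P(S_i\ge t_i)\ge c(M)>0$ for $i\in A$ once $D$ is large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ht}]
Take $f_i(0,\cdot)=0$. For $d_i\ge1$, let $f_i(1,s)=1\{s>m_i\}$, where $m_i$ is a mode of $\Bin(d_i-1,\pi)$. For isolated units take $f_i=0$. Every summand of $\hat\tau^{\HT}$ is nondecreasing in $W$. Changing $W_j$ from $0$ to $1$ therefore raises $\hat\tau^{\HT}$ by at least $cn^{-1}\sum_{i\in N_j}d_i^{-1/2}$ in expectation. Projecting onto the linear functions of $W$ and applying Cauchy--Schwarz,
$$\Var(\hat\tau^{\HT})\ge\frac c{n^2}\sum_j\Big(\sum_{i\in N_j}d_i^{-1/2}\Big)^2\ge\frac c{n^3}\Big(\sum_i\sqrt{d_i}\Big)^2.\qedhere$$
\end{proof}

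\section{Estimation under Bernoulli Assignment}

We prove Proposition~\ref{prop:upper} in three steps and then deduce Theorem~\ref{thm:bernoulli}. Throughout the first three subsections, $M$ is large and constants depend only on $\pi$.

\subsection{Selecting Units}

\begin{lemma}\label{lem:select}
Under the assumptions of Proposition~\ref{prop:upper}, there is a coupling of a uniform $I\in[n]$ and $V\sim\Ber(\pi)^{\otimes n}$ such that
$$\P\big(I\in H,\ Z_I(V)\notin[M,3M]\big)\le1/M.$$
\end{lemma}
\begin{proof}
Call $(i,v)$ compatible if $i\notin H$ or $Z_i(v)\in[M,3M]$. Let $\mathcal N(A)$ be the set of assignments compatible with some unit of $A$. By the max-flow min-cut theorem (see \citealp{Strassen}), some coupling is incompatible with probability at most
$$\max_{A\subseteq[n]}\{|A|/n-\P(V\in\mathcal N(A))\}.$$
The expression in braces is at most $1/M$ if $A\not\subseteq H$ or $|A|<n/M$. In the remaining case $\omega(A)\ge2M$. Singletons have width zero, so by Lemma~\ref{lem:conc} we can add units one at a time until we reach $A'\subseteq A$ with $\omega(A')\in[2M,2M+1]$. The same lemma shows that $\max_{i\in A'}Z_i(V)\in[M,3M]$ with probability at least $1-(M-1)^{-2}\ge1-1/M$. On that event $V\in\mathcal N(A)$.
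\end{proof}

\subsection{The Latent Design and the Estimator}

Set
$$L=M^{1/20},\qquad K=\lceil L^4\rceil,\qquad \delta=L/M,\qquad \eta=K\delta\le2L^{-15}.$$
Let $\mathcal D=(I_k,V^k)_{k\le K}$ consist of independent copies of the coupling in Lemma~\ref{lem:select}. Independently, let $\epsilon_1,\dots,\epsilon_K$ be i.i.d.\ uniform on $[-\delta,\delta]$. Given $(\mathcal D,\epsilon)$, draw the $W_u$ independently with success probabilities
$$p_u=\pi+\sum_{k=1}^K\epsilon_k(V^k_u-\pi),\qquad |p_u-\pi|\le\eta.$$
Given $\epsilon$ alone, the vectors $(V_u^1,\dots,V_u^K,W_u)$ are independent across $u$, and $\E[W_u\mid\epsilon]=\pi$. Hence $W$ has exactly the Bernoulli law. This joint distribution does not involve $f$. An analyst who observes a Bernoulli experiment can thus draw $(\mathcal D,\epsilon)$ from its conditional law given $W$.

Write $\mu_{kl}=S_{I_k}(V^l)-\pi d_{I_k}$. Call $k$ \emph{active} if $I_k\in H$ and $M\le Z_{I_k}(V^k)\le3M$. Since $|Z_i|\le\sqrt{d_i}$, an active $k$ has $d_{I_k}\ge M^2$. For active $k$, define
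$$g_k(w,s)=2\delta\mu_{kk}\,\pi_{I_k}(s)\,h(w)f_{I_k}(w,s),\qquad U_k=g_k(W_{I_k},S_{I_k}),\qquad\Theta_k=\tau_{I_k},$$
where $g_k=0$ for $s\notin\{0,\dots,d_{I_k}\}$. For inactive $k$, put $U_k=\Theta_k=0$. Each $U_k$ is computable from the data, and $|g_k|\le CL$ by (F1). Our estimator is $\bar U=K^{-1}\sum_kU_k$.

\subsection{First and Second Moments}

\begin{lemma}\label{lem:moments}
We have $\E[U_1U_2]=\E[\Theta_1\Theta_2]+O(L^{-2})$ and $\E U_1=\E\Theta_1+O(L^{-2})$.
\end{lemma}
\begin{proof}
Write $i=I_1$ and $j=I_2$. Both products vanish unless $1$ and $2$ are active, which forces $n\ge M^2$. Consider the requirements
\begin{equation}\label{eq:good}
i\ne j,\quad|\mu_{12}|\le\sqrt{Md_i},\quad|\mu_{21}|\le\sqrt{Md_j},\quad
\Big|\sum_{l\ge3}\epsilon_l\mu_{1l}\Big|\le\sqrt{d_i},\quad\Big|\sum_{l\ge3}\epsilon_l\mu_{2l}\Big|\le\sqrt{d_j}.
\end{equation}
For $l\ne k$, $V^l$ is independent of $I_k$, so $\E Z_{I_k}(V^l)^2\le1/4$. By Chebyshev's inequality, \eqref{eq:good} fails with probability at most $C(1/n+1/M+K\delta^2)\le C/M$. This event contributes $O(L^2/M)$. From now on we fix $\mathcal D,\epsilon_3,\dots,\epsilon_K$ such that both indices are active and \eqref{eq:good} holds.

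\emph{Step 1: the two neighborhoods are distinguishable.} Consider the disjoint sets
$$O_1=N_i\setminus(N_j\cup\{j\}),\qquad O_2=N_j\setminus(N_i\cup\{i\}),\qquad O_3=N_i\cap N_j.$$
Both $|O_1|+|O_3|$ and $|O_2|+|O_3|$ are at least $M^2-1\ge2M$. By symmetry assume $d_j\le d_i$. Then
$$|O_1|+|O_2|+2\ge|N_i\triangle N_j|\ge\mu_{11}-\mu_{21}\ge(M-\sqrt M)\sqrt{d_i}\ge2M+2.$$
It follows that at least two of $O_1,O_2,O_3$ have size at least $M$.

\emph{Step 2: the tilt acts as a translation.} Let $W^0\sim\Ber(\pi)^{\otimes n}$, with counts $S_i^0,S_j^0$. For $v\in\Z^2$, define
$$\Phi(v)=\E\big[g_1(W_i^0,S_i^0+v_1)\,g_2(W_j^0,S_j^0+v_2)\big].$$
Adding one to the treated count in $O_1$, $O_2$ or $O_3$ moves $(S_i^0,S_j^0)$ by $(1,0)$, $(0,1)$ or $(1,1)$. Any two of these vectors generate $\Z^2$. By Step 1 and (F1),
\begin{equation}\label{eq:lip}
|\Phi(v)-\Phi(v')|\le CL^2M^{-1/2}\|v-v'\|_1 .
\end{equation}
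Let $m=(m_1,m_2)$, where $m_k=\sum_l\epsilon_l\mu_{kl}=\sum_{u\in N_{I_k}}(p_u-\pi)$. Apply Lemma~\ref{lem:shift} separately to the five disjoint sets $O_1,O_2,O_3,\{i\},\{j\}$. It shows that, given $(\mathcal D,\epsilon)$, the vector $(W_i,W_j,S_i,S_j)$ is within total variation $C\eta^{1/3}$ of $(W_i^0,W_j^0,S_i^0+v_1,S_j^0+v_2)$, for an integer vector $v$ with $\|v-m\|_\infty\le2$. With \eqref{eq:lip}, this gives
\begin{equation}\label{eq:translate}
\E[U_1U_2\mid\mathcal D,\epsilon]=\Phi(\lfloor m\rfloor)+O(L^2\eta^{1/3}+L^2M^{-1/2})=\Phi(\lfloor m\rfloor)+O(L^{-3}).
\end{equation}

\emph{Step 3: averaging over translations.} As $(\epsilon_1,\epsilon_2)$ varies, $m$ is uniform on a parallelogram $\mathcal P$ of area
$$4\delta^2(\mu_{11}\mu_{22}-\mu_{12}\mu_{21})=a\,(1+O(1/M)),\qquad a:=4\delta^2\mu_{11}\mu_{22}.$$
Divide the two coordinates by $\sqrt{d_i}$ and $\sqrt{d_j}$. The matrix that maps $(\epsilon_1,\epsilon_2)$ to these coordinates has diagonal entries at least $M$, and off-diagonal entries at most $\sqrt M$ in absolute value. It therefore expands the sup norm by a factor of at least $M/2$. The center of $\mathcal P$ has rescaled sup norm at most one, by \eqref{eq:good}. Hence $\mathcal P$ contains the rectangle $|x_1|\le L\sqrt{d_i}/4$, $|x_2|\le L\sqrt{d_j}/4$.

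Summing over all translations removes the dependence between $S_i^0$ and $S_j^0$. Since $W_i^0$ and $W_j^0$ are independent,
$$\int_{\R^2}\Phi(\lfloor x\rfloor)\,dx=\E\Big[\sum_sg_1(W_i^0,s)\sum_{s'}g_2(W_j^0,s')\Big]=a\,\tau_i\tau_j .$$
Let $X_i\sim\pi_i$ and $X_j\sim\pi_j$ be independent of each other and of $W^0$. Then $|\Phi(v)|\le a\bar h^2\,\P(X_i-S_i^0=v_1,\,X_j-S_j^0=v_2)$. By Chebyshev's inequality, the integral of $|\Phi(\lfloor x\rfloor)|$ outside the rectangle is $O(aL^{-2})$. The average of $\Phi(\lfloor m\rfloor)$ over $\mathcal P$ is thus $\tau_i\tau_j+O(L^{-2})$. Together with \eqref{eq:translate}, this proves the first claim.

For the second claim, condition on $\mathcal D,\epsilon_2,\dots,\epsilon_K$, with $1$ active. Outside an event of probability $C/M$, we have $|\sum_{l\ge2}\epsilon_l\mu_{1l}|\le\sqrt{d_i}$. Let $\Phi(v)=\E g_1(W_i^0,S_i^0+v)$ for $v\in\Z$. Lemma~\ref{lem:shift}, applied to $N_i$ and $\{i\}$, and (F1) give $\E[U_1\mid\mathcal D,\epsilon]=\Phi(\lfloor m_1\rfloor)+O(L^{-3})$. Now $m_1$ is uniform on an interval of length $2\delta\mu_{11}$ containing $[-L\sqrt{d_i}/4,L\sqrt{d_i}/4]$, and $\sum_v\Phi(v)=2\delta\mu_{11}\tau_i$. The same tail bound shows that the average is $\tau_i+O(L^{-2})$.
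\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
The $\Theta_k$ are i.i.d., and $|\E\Theta_1-\tau_H|\le2/M$ by Lemma~\ref{lem:select}. Lemma~\ref{lem:moments} gives
$$\E[(U_1-\tau_H)(U_2-\tau_H)]=(\E\Theta_1-\tau_H)^2+O(L^{-2})=O(L^{-2}).$$
The $U_k$ are exchangeable and bounded by $CL$. Therefore $\E(\bar U-\tau_H)^2\le CL^2/K+CL^{-2}\le CM^{-1/10}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bernoulli}}

Lemma~\ref{lem:blind} gives $\beta(G)\le\Risk(G)$. For the upper bound, apply Proposition~\ref{prop:upper} with $H=[n]$ and $M=\Gamma(G)/2$. If this $M$ is below $M_0$, the bound follows from $\Risk(G)\le4$.

Now suppose that $\beta(G_n)\to0$. Let $m_n(D)=\max_j\#\{i\in N_j:d_i\le D\}$. For a maximizing $j$, put $t_i=d_i$ for the units counted, and $t_i=\infty$ for all others. No threshold is reached when $W_j=0$, so
$$\beta(G_n)\ge(1-\pi)\pi^{2D}(m_n(D)/n)^2.$$
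Thus $m_n(D)=o(n)$ for each fixed $D$. Choose $D_n\to\infty$ slowly enough that $(D_n+1)(m_n(D_n)+1)=o(n)$, and let $H_n=\{i:d_i>D_n\}$.

The sum $n^{-1}\sum_{i\notin H_n}h(W_i)Y_i$ is unbiased for $\overline\tau-\tau_{H_n}$. Each summand shares a treatment variable with at most $(D_n+1)(m_n(D_n)+1)$ summands, so its variance tends to zero uniformly in $f$.

Fix $M\ge M_0$. For all large $n$, every $A\subseteq H_n$ with $|A|\ge n/M$ has $\omega(A)\ge2M$, since otherwise Lemma~\ref{lem:narrow} would contradict $\beta(G_n)\to0$. Adding the estimator of Proposition~\ref{prop:upper} to the sum above gives $\limsup\Risk(G_n)\le CM^{-1/10}$. As $M$ is arbitrary, $\Risk(G_n)\to0$.

Finally, $\Gamma(G_n)\to\infty$ implies $\Risk(G_n)\to0$ by the upper bound. Conversely, suppose that Condition~\ref{cond:deg} holds and $\Gamma(G_n)\le M$ along a subsequence. Then there are sets of size at least $n/M$ and width at most $M$. Deleting their $o(n)$ units of degree below any fixed $D$ does not increase the width. By Lemma~\ref{lem:narrow}, $\beta(G_n)\not\to0$. \qed

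\section{Proof of Theorem \ref{thm:design}}

\subsection{Necessity}

Suppose that $\kappa_n(r)\ge\varepsilon$ along a subsequence, attained at $T$. By Condition~\ref{cond:deg}, there is a set $A$ of at least $\varepsilon n/2$ units with $\min_{i\in A}d_i\to\infty$ and $|N_i\triangle T|\le r\sqrt{d_i}$. Then $d_i=|T|+O(\sqrt{|T|})$ uniformly on $A$. Writing $S_T=\sum_{j\in T}W_j$, for large $n$ every assignment satisfies
$$|S_i-S_T|\le2r\sqrt{|T|}\qquad\text{for all }i\in A.$$
Under any design, one of the events $\{S_T\le\pi|T|\}$ and $\{S_T\ge\pi|T|\}$ has probability at least $1/2$. On the first, no $i\in A$ has $S_i>\pi|T|+2r\sqrt{|T|}$. On the second, none has $S_i<\pi|T|-2r\sqrt{|T|}$. By the central limit theorem, each of these tails has $\pi_i$-mass at least $c(r)>0$. Lemma~\ref{lem:blind} shows that $\Risk^*(G_n)$ is bounded away from zero along the subsequence.

\subsection{Sufficiency}

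Fix $K$. Draw i.i.d.\ uniform units $I_1,\dots,I_K$, an independent Bernoulli assignment $W^0$, and conditionally independent targets $s_k\sim\pi_{I_k}$. We modify $W^0$ so that unit $I_k$ has exactly $s_k$ treated neighbors. Write $d(k)=d_{I_k}$.

Let $\mathcal Q_k$ be the partition of $[n]$ generated by the sets $N_{I_l}$, $l\ne k$, and put
$$m_k=\sum_{Q\in\mathcal Q_k}\min\{|Q\cap N_{I_k}|,\,|Q\setminus N_{I_k}|\}.$$
This is the minimum of $|N_{I_k}\triangle T|$ over unions $T$ of cells. There are at most $2^{2^K}$ such unions, and they are independent of $I_k$. Hence $\P(m_k\le r\sqrt{d(k)})\le2^{2^K}\kappa_n(r)\to0$ for every $r$. Also $d(k)\to\infty$ in probability.

Without looking at $W^0$, choose $(m_k-K)_+$ disjoint pairs $(u,v)$ that avoid $I_1,\dots,I_K$, where $u\in N_{I_k}$ and $v\notin N_{I_k}$ lie in the same cell of $\mathcal Q_k$. Exchanging the treatments in such a pair leaves $S_{I_l}$ unchanged for $l\ne k$. It raises $S_{I_k}$ by one if the pair has values $(0,1)$, and lowers it by one if the values are $(1,0)$.

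Let $E$ be the event that the $I_k$ are distinct and that, for each $k$:
\begin{itemize}
\item $|S_{I_k}(W^0)-s_k|\le K\sqrt{d(k)}$;
\item under $W^0$, at least $2K^2\sqrt{d(k)}$ of its pairs have values $(0,1)$, and at least that many have values $(1,0)$.
\end{itemize}
Chebyshev's inequality and the law of large numbers give $\P(E^c)\le1/K+o(1)$.

On $E$, process the indices in increasing order of $d(k)$, exchanging pairs until $S_{I_k}=s_k$. Before step $k$, at most $2(K-1)K\sqrt{d(k)}$ coordinates have changed, so enough untouched pairs remain. Let $W$ be the result, and take $W=W^0$ off $E$. The estimator $K^{-1}\sum_kh(W_{I_k})Y_{I_k}$ is bounded, and on $E$ it equals
$$\frac1K\sum_{k=1}^Kh(W^0_{I_k})f_{I_k}(W^0_{I_k},s_k).$$
Given distinct units, these terms are independent with means $\tau_{I_k}$. The mean squared error is therefore at most $C/K+o(1)$, uniformly in $f$. Let $K\to\infty$. \qed

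\section{Proof of Corollary \ref{cor:examples}}

Let $\xi_j$ be independent random signs. In the convex order, $W_j-\pi$ lies between $\min\{\pi,1-\pi\}\xi_j$ and $\xi_j$. Expected maxima of linear forms in $W-\pi$ are thus comparable to those in $\xi$.

We use Sudakov minoration for signs \citep[Section 6.4]{Talagrand}. If $x_1,\dots,x_m$ have pairwise Euclidean distances at least $a$ and sup norms at most $b$, then $\E\max_k\langle x_k,\xi\rangle\ge c\min\{a\sqrt{\log m},a^2/b\}$. Apply it to the vectors $1_{N_i}/\sqrt n$. Since $(S_i-\pi d_i)/\sqrt n\le(Z_i)_+$, and $\E(\max_{i\in A}Z_i)_+\le\omega(A)+1$ by Lemma~\ref{lem:conc}, we obtain the following. If $A$ contains $m$ units with pairwise $|N_i\triangle N_j|\ge\delta n$, then
\begin{equation}\label{eq:sudakov}
\omega(A)+1\ge c\min\{\sqrt{\delta\log m},\ \delta\sqrt n\}.
\end{equation}

(a) Suppose that, along a subsequence, there are sets $A$ of bounded width with $|A|\ge\varepsilon n$. Fix $\delta>0$. By \eqref{eq:sudakov} and a maximal packing, $A$ splits into a bounded number of cells $A_k$, with sets $T_k$ such that $|N_i\triangle T_k|<\delta n$ for $i\in A_k$. Identify sets of units with subsets of $[0,1]$. Then
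$$\int_{A_k\times[0,1]}\L(1-\L)\le\int_{A_k\times T_k}(1-\L)+\int_{A_k\times T_k^c}\L\le\frac{\delta|A_k|}{n}+2\|G_n-\L\|_\square .$$
Summing over cells gives $\int_{A\times[0,1]}\L(1-\L)\le\delta+o(1)$. By hypothesis, this integral is bounded below by a positive constant over all sets of measure at least $\varepsilon$. Taking $\delta$ small is a contradiction, so $\Gamma(G_n)\to\infty$.

(b) For some $c>0$, the set $A=\{i:d_i\ge cn\}$ has size at least $cn$. A family of subsets $N$ of $[n]$ with VC dimension $v$ satisfies $\E\max_N|\sum_{j\in N}\xi_j|\le C\sqrt{vn}$ \citep[Section 8.3]{Vershynin}. Hence $\omega(A)=O(1)$, and Lemma~\ref{lem:narrow} applies.

(c) If $\delta_n\log n\to\infty$, Chernoff bounds show that almost surely, for large $n$, all pairs satisfy $|N_i\triangle N_j|\ge\delta_nn$. Then \eqref{eq:sudakov} gives $\Gamma(G_n)\to\infty$. If instead $\delta_n\log n$ is bounded along a subsequence, then almost surely $\max_i|N_i^c|=O(n/\log n)$ along it. Write
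$$S_i-\pi d_i=\sum_j(W_j-\pi)-\sum_{j\in N_i^c}(W_j-\pi).$$
The sub-Gaussian maximal inequality gives $\omega([n])=O(1)$, and Lemma~\ref{lem:narrow} applies.

(d) Both graphs satisfy Condition~\ref{cond:deg}. In the half graph $|N_i\triangle N_j|\ge|i-j|-2$, so $\kappa_n(r)=O(n^{-1/2})$. In the complete graph, $T=[n]$ gives $\kappa_n(1)=1$. Apply Theorem~\ref{thm:design}. \qed

\section{Rates on Quasirandom Graphs}

\subsection{A Mixing Inequality for Arbitrary Responses}

\begin{lemma}\label{lem:mixing}
Fix $J$ and $c_0\in(0,1)$, and let $D$ be large enough in terms of $c_0$. Let $B_1,\dots,B_J$ be disjoint sets with $c_0n\le|B_b|\le n$. Let $W$ be uniform over assignments with a prescribed number of treated units in each $B_b$. Consider at most $n$ sets $A_i\subseteq\bigcup_bB_b$ such that
$$c_0D\le|A_i\cap B_b|\le\min\{D/c_0,\ (1-c_0)|B_b|\}\quad\text{for all }i,b,$$
and such that each element lies in at most $D/c_0$ of them. Let $\tilde A_{iu}=1\{u\in A_i\}-|A_i\cap B_b|/|B_b|$ for $u\in B_b$. Then, for arbitrary functions $g_i$ of $X_i=\sum_{u\in A_i}W_u$,
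$$\Var\Big(\sum_ig_i(X_i)\Big)\le C\big(1+\|\tilde A\|_{\op}^2/D\big)\sum_i\Var g_i(X_i),$$
where $C$ depends only on $J$ and $c_0$.
\end{lemma}
\begin{proof}
In Steps 1 and 2, we restrict everything to one block with $m$ elements, of which $t$ are treated. Write $a_i=|A_i|$ and $a_{ij}=|A_i\cap A_j|$, and let $(\cdot)_k$ denote the falling factorial.

\emph{Step 1: diagonalization.} Let $\psi_{ik}$ be the orthonormal polynomial of degree $k$ for the law of $X_i$, with positive leading coefficient. It exists for $k$ less than the size of the support, and then $k\le\min\{a_i,m-a_i\}$. Counting ordered $k$-tuples of treated elements of $A_j$ gives
$$\E[(X_j)_k\mid X_i=s]=\sum_l\binom kl(a_{ij})_l(a_j-a_{ij})_{k-l}\frac{(s)_l(t-s)_{k-l}}{(a_i)_l(m-a_i)_{k-l}},$$
where terms with no tuples are omitted. This is a polynomial in $s$ of degree at most $k$. The same holds with $i$ and $j$ exchanged, so $\E[\psi_{ik}(X_i)\psi_{jl}(X_j)]=0$ for $k\ne l$.

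Put $\varrho_k(i,j)=\E[\psi_{ik}(X_i)\psi_{jk}(X_j)]$, so that $\E[\psi_{jk}(X_j)\mid X_i]=\varrho_k(i,j)\psi_{ik}(X_i)$. Let $\lambda_k(i,j)$ be the coefficient of $s^k$ in the display. Comparing leading coefficients in both directions gives
$$\varrho_k(i,j)^2=\lambda_k(i,j)\lambda_k(j,i).$$
To interpret $\lambda_k$, sample $u_1,u_2,\dots$ from $A_i$ and independently $v_1,v_2,\dots$ from its complement, both without replacement. Let $\zeta_l=1\{u_l\in A_j\}-1\{v_l\in A_j\}$. Expanding the product shows that $\lambda_k(i,j)=\E[\zeta_1\cdots\zeta_k]$.

\emph{Step 2: higher degrees are small.} Let $x=a_{ij}/a_i$ and $y=(a_j-a_{ij})/(m-a_i)$ be the initial proportions of $A_j$ in the two urns. Then
$$\lambda_1=x-y=\frac{m\langle\tilde A_i,\tilde A_j\rangle}{a_i(m-a_i)}.$$
We claim that
\begin{equation}\label{eq:lambda}
|\lambda_k|\le C\{\lambda_1^2+(x+y)/D\}\qquad\text{for all }k\ge2.
\end{equation}
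Since $|\lambda_k|\le1$, we may assume $|\lambda_1|\le c_0/4$. The number $a_j/m\le1-c_0$ is a weighted average of $x$ and $y$, so $x,y\le1-3c_0/4$.

Both urns have at least $c_0^3D$ elements. Choose $\varepsilon>0$ small in terms of $c_0$. After $r\le\varepsilon D$ draws, the remaining proportions satisfy
$$x'\le2x,\qquad y'\le2y,\qquad x',y'\le1-c_0/2,\qquad |x'-x|+|y'-y|\le Cr/D.$$
The next $\zeta$ is nonzero with conditional probability at most $\min\{2(x+y),\vartheta\}$, where $\vartheta=1-c_0^2/4$. Hence
\begin{equation}\label{eq:survive}
\E|\zeta_1\cdots\zeta_r|\le2(x+y)\vartheta^{r-1}\qquad\text{for }1\le r\le\varepsilon D.
\end{equation}
Also, the conditional mean of the product of the next two variables is
$$(x'-y')^2+O((x'+y')/D).$$
With $r=0$, this proves \eqref{eq:lambda} for $k=2$. For $3\le k\le\varepsilon D$, condition on the first $k-2$ draws and use \eqref{eq:survive} to get
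$$|\lambda_k|\le C(x+y)\vartheta^{k-3}(\lambda_1^2+k^2/D^2+1/D).$$
For $k>\varepsilon D$, \eqref{eq:survive} gives $|\lambda_k|\le C(x+y)\vartheta^{\varepsilon D}$. Both bounds imply \eqref{eq:lambda}. Since $x\le Ca_{ij}/D$ and $y\le CD/n$, we conclude that
\begin{equation}\label{eq:rho}
|\varrho_k(i,j)|\le C\bigg(\frac{\langle\tilde A_i,\tilde A_j\rangle^2}{D^2}+\frac{a_{ij}}{D^2}+\frac1n\bigg)\qquad\text{for }k\ge2.
\end{equation}
For $k=1$, we have $\varrho_1(i,j)=\langle\tilde A_i,\tilde A_j\rangle/(\|\tilde A_i\|\|\tilde A_j\|)$, with $\|\tilde A_i\|^2\asymp D$. Thus $\varrho_1(i,j)^2$ also satisfies the bound in \eqref{eq:rho}.

\emph{Step 3: combining blocks.} The blocks are independent. Expand each $g_i(X_i)$ in products of the polynomials from the different blocks, indexed by $\mathbf k=(k_1,\dots,k_J)$. By Step 1, terms with different $\mathbf k$ are orthogonal, even for different $i$. It suffices to bound, for each $\mathbf k\ne0$, the operator norm of the symmetric matrix with entries $\prod_b\varrho^{(b)}_{k_b}(i,j)$. Its indices are those $i$ for which the product polynomial exists.

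If $\sum_bk_b=1$, this is a normalized Gram matrix of norm at most $C\|\tilde A\|_{\op}^2/D$. Otherwise some $k_b\ge2$, or two of the $k_b$ equal one. As all correlations are at most one in absolute value, each entry is then bounded by the sum over blocks of the right side of \eqref{eq:rho}. In each block,
$$\sum_j\langle\tilde A_i,\tilde A_j\rangle^2\le\|\tilde A\|_{\op}^2\|\tilde A_i\|^2\le CD\|\tilde A\|_{\op}^2,\qquad\sum_ja_{ij}\le CD^2.$$
All absolute row sums are therefore at most $C(1+\|\tilde A\|_{\op}^2/D)$, which bounds the operator norm.
\end{proof}

\subsection{Coverage}

\begin{proof}[Proof of Theorem \ref{thm:rate}(a)]
Let $U_i$ be the $i$th summand of $n\hat\tau^{\CW}$, and let $\bar U_i=h(W_i)\sum_s\pi_i(s)f_i(W_i,s)$. The $\bar U_i$ are independent, with mean $\tau_i$ and absolute value at most $\bar h$. For $i\in\phi$, $W_i$ is determined by $\Xi_\phi$, so
$$|\E[U_i\mid\Xi_\phi]-\bar U_i|\le\bar h\mathsf B_i,\qquad\Var\Big(\sum_{i\in\phi}U_i\Bigm|\Xi_\phi\Big)\le\bar h^2\Lambda_\phi\sum_{i\in\phi}\mathsf V_i .$$
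Apply Chebyshev's inequality at level $\alpha/(F+1)$ to $\sum_i\bar U_i$, and conditionally to each of the $F$ fold sums. A union bound finishes the proof.
\end{proof}

\subsection{Interval Length}

\begin{proof}[Proof of Theorem \ref{thm:rate}(b)]
Let $D=n\rho_n$, so that $d_i\asymp D\ge n^c$. With probability tending to one, each fold contains a fraction $(1+o(1))/F$ of every $B_b$ and of every $N_i\cap B_b$, uniformly. Fix such folds.

Apply Lemma~\ref{lem:mixing} to the blocks $B_b\setminus\phi$ and the sets $N_i\setminus\phi$, $i\in\phi$. The matrix $\tilde A$ is a submatrix of $G_n-P_n$ multiplied by the projection that centers each block. So $\|\tilde A\|_{\op}=O(\sqrt D)$ and $\Lambda_\phi=O(1)$.

Given $\Xi_\phi$, the count $S_i$ is a constant plus a sum of independent hypergeometric variables. The treated fraction in each $B_b\setminus\phi$ tends to $\pi$ in probability. The hypergeometric variance formula then gives, uniformly in $i$,
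$$\Var(S_i\mid\Xi_\phi)=\sigma^2d_i\{(1-1/F)(1-q_{b(i)})+o_p(1)\}.$$
Write $\E[S_i\mid\Xi_\phi]=\pi d_i+\sigma\sqrt{d_i}\,\Delta_i$ and $\Delta_i=\Delta_i'+\Delta_i''$, where $\Delta_i'=\sum_{j\in N_i\cap\phi}(W_j-\pi)/(\sigma\sqrt{d_i})$. The term $\Delta_i'$ is sub-Gaussian with variance proxy $O(1/F)$. The term $\Delta_i''$ is a combination of the centered block counts with coefficients $O(\rho_n/\sqrt D)$, so $\max_i|\Delta_i''|=O_p(1)$.

Choose $\gamma<\gamma_1<\gamma_2<1-q$, and then $C_0$ such that $(z-\Delta)^2/\gamma_2\le z^2/\gamma_1+C_0\Delta^2$ for all $z,\Delta$. Take $F$ large enough that $(1-1/F)(1-q)>\gamma_2$ and $\E\exp(C_0\Delta_i'^2)\le2$. With $\Omega_i=\exp(C_0\Delta_i^2/2)$, we get
$$n^{-1}\sum_i\Omega_i=O_p(1).$$
With probability tending to one, $\max_i|\Delta_i|\le\log n$ and every conditional variance is at least $\gamma_2\sigma^2d_i$. We work on this event.

Put $z=(s-\pi d_i)/(\sigma\sqrt{d_i})$. For $|z|\le\log n$, Lemma~\ref{lem:local} and (F3) give
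$$\pi_i(s)\le CD^{-1/2}e^{-z^2/2},\qquad e_i(s)\ge cD^{-1/2}e^{-z^2/(2\gamma_1)}/\Omega_i .$$
By Hoeffding's inequality, the remaining values of $s$ have $\pi_i$-mass at most $n^{-10}$. They contribute at most $n^{-8}$ to $\mathsf B_i$ and to $\mathsf V_i$. The quantity $n\sqrt{d_i}\,e_i(s)$ is at least one on $\mathcal S_i$ and less than one off it. Summing over $|z|\le\log n$, and using $2\gamma\le1$,
\begin{align*}
\mathsf B_i&\le n^{-8}+\sum_s\pi_i(s)\{n\sqrt{d_i}\,e_i(s)\}^{-\gamma}\le Cn^{-\gamma}\Omega_i,\\
\mathsf V_i&\le n^{-8}+\sum_s\frac{\pi_i(s)^2}{e_i(s)}\{n\sqrt{d_i}\,e_i(s)\}^{1-2\gamma}\le Cn^{1-2\gamma}\Omega_i .
\end{align*}
In both lines we used $\sum_sD^{-1/2}\exp\{-(1-\gamma/\gamma_1)z^2/2\}=O(1)$. Substituting into the definition of $\hat r_\alpha$ gives $\hat r_\alpha=O_p(n^{-\gamma})$.
\end{proof}

\subsection{The Minimax Rate}

\begin{proof}[Proof of Theorem \ref{thm:rate}(c)]
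The half-width does not depend on $f$. Parts (a) and (b), at level $\alpha/2$, therefore give $r_n(\alpha)=O(n^{-\gamma})$ for every admissible $\gamma$. This proves both upper bounds.

For the lower bound of order $n^{-1/2}$, let $f_i(0,\cdot)=0$ and let each $f_i(1,\cdot)$ be a constant independent random sign. Given the data, $n\overline\tau$ is a known number plus one independent sign for each control unit. With probability tending to one, there are at least $(1-\pi)n/2$ controls. By (F1), any interval of length $2\varepsilon n^{-1/2}$ then contains $\overline\tau$ with conditional probability at most $C\varepsilon+o(1)$. Taking $\varepsilon$ small gives $r_n(\alpha)\ge\varepsilon n^{-1/2}$ for large $n$.

Now let $q\ge1/2$, so that $\rho_n=1$. Choose a block $a$ with $q_a=q$, and fix $\varepsilon>0$. For $i\in B_a$, let $x_{ib}=|N_i\cap B_b|/|B_b|$ and write
$$S_i-\pi d_i=\sum_bx_{ib}\sum_{j\in B_b}(W_j-\pi)+\sum_j\big(1\{j\in N_i\}-x_{i,b(j)}\big)(W_j-\pi).$$
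The first term is $O_p(\sqrt n)$ uniformly in $i$. The second is a sum of independent, centered, bounded terms with variance $\sigma^2d_i(1-q+o(1))$. By Bernstein's inequality, it exceeds $\sigma\sqrt{2(1-q+\varepsilon)d_i\log n}$ with probability $o(1/n)$. Hence, with probability tending to one, no $i\in B_a$ reaches
$$t_i=\pi d_i+\sigma\sqrt{2(1-q+2\varepsilon)d_i\log n}.$$
By Lemma~\ref{lem:local}, $\P(S_i\ge t_i)\ge n^{-(1-q+2\varepsilon)-o(1)}$. Since $|B_a|\asymp n$ and $\alpha<1/2$, the second bound in Lemma~\ref{lem:blind} gives $r_n(\alpha)\ge n^{-(1-q+2\varepsilon)-o(1)}$. Let $\varepsilon\to0$.
\end{proof}

\end{document}
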